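\documentclass[aps,prb,twocolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}
\begin{document}

\title{Fate of the Supersolid Transition in Two-Dimensional Bose-Hubbard Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-temperature transitions from a lattice superfluid (SF) to checkerboard (XSS) and collinear (CSS) supersolids directly in two dimensions. The coupling of the density wave to the superfluid phase is treated as a perturbation of the exact three-dimensional Ising or XY critical point, with small parameter $y=\alpha/\nu$. To leading order the flow equations depend only on $y$ and the stress-tensor central charge. A ``non-Bose liquid'' fixed point requires a central charge below $3\sqrt3/8$ in units of a free scalar, whereas the Ising value is $0.947$. The ratio $V$ of the sound velocity to the density-wave velocity therefore always decreases. We solve the theory at small $V$ without expanding in $y$, and find a first-order SF--XSS transition. For $V\to0$ the compressibilities of the coexisting phases have the universal ratio $6.06(4)$. The fixed point with $z=4/3$ proposed by Frey and Balents is traced to a surface term. It is replaced by a transient regime of damped sound with $\omega\sim q^{1.096}$. The SF--CSS transition is XY-like only below a threshold coupling proportional to $|y|=0.023$.
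\end{abstract}

\maketitle

\section{Introduction}

When an order parameter condenses inside a phase that already breaks a continuous symmetry, its fluctuations interact with Goldstone modes, and the character of the transition may change. A simple bosonic example is the onset of a commensurate density wave in a lattice superfluid, which produces a supersolid. Frey and Balents (FB) \cite{FB} derived the field theory of this transition. For checkerboard order they found two possible outcomes, a first-order transition and a new strongly coupled critical point, and left the two-dimensional problem open. We will see that it can be attacked by expanding about the interacting critical point instead of the free field.

\subsection{Model action}

On the square lattice, a checkerboard density wave is described by a one-component field $\Phi$, and a collinear one by a two-component field. In both cases the long-wavelength action is \cite{FB}
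\begin{align}
S=\int d^dx\,d\tau\Big\{&\frac{(\partial_\tau\Phi)^2}{2c^2}+\frac{(\nabla\Phi)^2}{2}+\frac t2\Phi^2+\frac{u}{4!}\Phi^4\nonumber\\
&+\frac\chi2(\partial_\tau\theta)^2+\frac\rho2(\nabla\theta)^2+i\sigma\Phi^2\partial_\tau\theta\Big\}.
\label{action}
\end{align}
Here $\theta$ is the superfluid phase, $\rho$ its stiffness and $\chi$ the bare compressibility. The sound velocity is $v=\sqrt{\rho/\chi}$, and we write $V=v/c$. The coupling $\sigma$ vanishes at isolated points of particle-hole symmetry, and is linear in the distance $\delta$ from such a point. Lattice anisotropies of the two-component field are irrelevant at the XY fixed point. We take them to be weak and omit them.

\subsection{Earlier renormalization group and Monte Carlo studies}

The coupling $\sigma$ is relevant if the specific heat exponent $\alpha$ of the decoupled transition is positive. FB concluded that the SF--CSS transition is XY-like. For the SF--XSS transition they found runaway flow in $d=3-\varepsilon$. A one-loop renormalization group (RG) at fixed $d=2$, which they noted is uncontrolled, gave instead a stable ``non-Bose liquid'' fixed point at large $V$, with $z=4/3$, $\eta=-2/3$ and $\nu=1/2$.

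Equation~(\ref{action}) also describes a critical point coupled to longitudinal phonons, the quantum version of the compressible magnet \cite{LP,BH,Chandra}. In that setting the one-loop $\varepsilon$-expansion was extended to $N$ components by Samanta {\it et al.} \cite{Samanta} and Sarkar {\it et al.} \cite{Sarkar}. The flow runs away for $N\le4$. The latter authors found a repulsive fixed point for $N>4$, and observed that the flow of $V$ can stop only if $N\le64/81$. The situation in $d=1$ is different. There the transition stays continuous for $V>1$ and is first order for $V<1$ \cite{Sitte,Alberton}. Two dimensions lies between cases with opposite behavior at large $V$, so neither can be relied on. The lowest-order $\varepsilon$-expansion also gives $\alpha$ the wrong sign for $N=2$.

Simulations have not decided the matter. Early data \cite{vOW} were compatible with the FB exponents. Later work \cite{Ohgoe} found Ising scaling on one part of the SF--XSS boundary and a discontinuity on another.

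\subsection{Results}

We use the smallness of $y=\alpha/\nu$, which is $0.175$ at the Ising point and $-0.023$ at the XY point. Since $y$ changes sign between $N=1$ and $N=2$, it can be made arbitrarily small in $d=2$ by continuation in $N$. To leading order we obtain closed flow equations for $V$ and a dimensionless coupling $G\propto\sigma^2$, Eqs.~(\ref{Gflow}) and (\ref{Vflow}). They hold for any conformal critical point, and contain the results of Refs.~\cite{Sitte,Sarkar} as special cases.

For the SF--XSS transition these equations have no stable fixed point. Every trajectory with $G>0$ reaches small $V$, and for small $y$ and small bare $G$ it does so while still weakly coupled. The small-$V$ theory can be solved, so we need not infer the order of the transition from a runaway flow. We construct the two coexisting phases and obtain their universal ratios. The transition is thus first order for {\sl every} $V$. Near a particle-hole symmetric point it is extremely weak, with a correlation length $\xi\sim|\delta|^{-11.4}$. The FB fixed point is absent, and we identify the term that produced it. The SF--CSS transition is continuous only for $G<G_c(V)$, where $G_c(0)=0.023$.

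The regimes $V\ll1$ and $V\gg1$ are treated at the physical value of $y$. For $V$ of order one, our conclusions hold to leading order in $y$. They are results of a systematic expansion, not mathematical theorems.

\subsection{Organization}

Section~\ref{sec:eff} rewrites the action in terms of the decoupled critical point, and Sec.~\ref{sec:rg} derives the flow equations. The limit of slow sound is solved in Sec.~\ref{sec:slow}. Sections~\ref{sec:X} and \ref{sec:C} apply these results to the two transitions, and Sec.~\ref{sec:sum} concludes. The appendices contain the angular integrals, the comparison with other dimensions, and an analysis of the FB self-energy.

\section{Effective action}
\label{sec:eff}

For $\sigma=0$ the critical point of $\Phi$ is a conformal field theory in $D=d+1$ dimensions, with action $S_*$. We set $c=1$ and keep $D$ general for the moment. The field $\Phi^2$ is proportional to the energy operator $\E$, of dimension $\Delta$. Absorbing the proportionality constant into $t$ and $\sigma$,
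\begin{equation}
S=S_*+\!\int\! d^Dx\Big\{t\E+\frac\chi2(\partial_\tau\theta)^2+\frac\rho2(\nabla\theta)^2+i\sigma\E\partial_\tau\theta\Big\}.
\label{cftaction}
\end{equation}
The RG eigenvalue of $\sigma^2$ is $y=D-2\Delta=\alpha/\nu$. Couplings with more derivatives of $\theta$ are strongly irrelevant.

We will need two terms of the operator product expansion,
\begin{equation}
\E(x)\E(0)=\frac{1}{|x|^{2\Delta}}\Big[1-\frac{\Delta S_D}{\C}|x|^{D-2}x^\mu x^\nu T_{\mu\nu}(0)+\cdots\Big].
\label{ope}
\end{equation}
Here $S_D$ is the area of the unit sphere, and $T_{\mu\nu}$ is the stress tensor, with $T_{\tau\tau}$ equal to minus the energy density. The central charge $\C$ is the coefficient of $\langle TT\rangle$ divided by its value for one free real scalar. The coefficient of $T_{\mu\nu}$ is fixed by the Ward identity \cite{OP}. The omitted terms are $\E$ itself, total derivatives, and operators of dimension greater than $D$. The data for $D=3$ are listed in Table~\ref{table}.

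\begin{table}
\caption{Bootstrap data for the Ising \cite{Kos,ElShowk} and XY \cite{Chester} fixed points. The last column is the bound (\ref{Rbound}).}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Delta$ & $y$ & $\C$ & $R<$\\ \hline
Ising (XSS) & 1.412625(10) & 0.17475 & 0.94653 & 0.69\\
XY (CSS) & 1.51136(22) & $-0.0227$ & 1.8881 & 0.35
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Phase fluctuations.} The integral over $\theta$ is Gaussian. With $p=(\omega,{\bf q})$ and $g=\sigma^2/\chi$, it gives
\begin{equation}
\delta S=\frac g2\int_p\varphi(\hat p)\,|\E_p|^2,\qquad
\varphi=\frac{\omega^2}{\omega^2+V^2q^2}.
\label{kernel}
\end{equation}
Let $\vartheta$ be the angle to the time axis, and let a bar denote the average over directions. Only two harmonics of $\varphi$ will enter the flow equations:
\begin{equation}
\varphi_0(V)=\overline{\varphi},\quad\varphi_2(V)=\overline{\varphi P},\quad
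P=\frac{D\cos^2\vartheta-1}{D-1}.
\label{harm}
\end{equation}
They are evaluated in Appendix~\ref{app:ang}.

{\it Density representation.} In terms of the density $n$ conjugate to $\theta$, Eq.~(\ref{cftaction}) corresponds to the Hamiltonian density
\begin{equation}
{\cal H}={\cal H}_*+t\E+\frac\rho2(\nabla\theta)^2+\frac{(n-\sigma\E)^2}{2\chi}-\mu n
\label{ham}
\end{equation}
at $\mu=0$. Indeed, adding $in\partial_\tau\theta$ and integrating over $n$ returns Eq.~(\ref{cftaction}). Completing the square shows that a chemical potential is equivalent to the shift $t\to t-\sigma\mu$. Either parameter may therefore be used to cross the transition.

\section{Renormalization group at fixed dimension}
\label{sec:rg}

We use conformal perturbation theory \cite{Cardy}, keeping all operators at least a distance $a$ apart. A similar expansion in $y$ has been applied to the random-bond Ising model \cite{KSD}. The dimensionless coupling is
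\begin{equation}
G=S_D\,a^y\,\sigma^2/\chi ,
\end{equation}
and we count $G$ and $y$ as being of the same order. The ratio $V$ is arbitrary.

As in Ref.~\cite{Samanta}, it is useful to separate the isotropic part of the interaction. In position space the kernel (\ref{kernel}) is $g\varphi_0\delta(x)+w(x)$, where $w$ is the Fourier transform of
\begin{equation}
W(\hat p)=g\,[\varphi(\hat p)-\varphi_0].
\end{equation}
The function $w(x)$ is homogeneous of degree $-D$, and {\sl its angular average vanishes}. The delta function multiplies two energy operators at one point, which is a sum of local operators. It only redefines $t$, $c$, $\sigma$ and irrelevant couplings, and we absorb it. The perturbation series is then a gas of ``bonds'' $\frac12w(x-x')\E(x)\E(x')$. We now increase the cutoff to $ae^{d\ell}$ and collect the terms that are logarithmic as $y\to0$.

\subsection{Renormalization of the interaction}

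Two processes can correct the kernel at second order. In the first, the ends of two different bonds meet and fuse into the identity. The shell integral of $|x|^{-2\Delta}$ is $S_Da^yd\ell$. The four ways of choosing the ends contribute $\frac12S_Da^yd\ell\int_pW^2|\E_p|^2$ to $e^{-S}$, so that
\begin{equation}
dW=-S_Da^y\,W^2\,d\ell+{\rm const}.
\label{dW}
\end{equation}
The constant is again a contact term. It is of order $G^2$ and affects the kernel only at order $G^3$. Fusion of the two ends into any other operator gives an irrelevant interaction among three or more points.

In the second process, both ends of one bond approach a third operator $\E(0)$, and the three fuse into $\E(0)$. This vertex correction is proportional to
\begin{equation}
\int d^Dx\,d^Dx'\,w(x-x')\,\langle\E(x)\E(x')\E(0)\E(\infty)\rangle_C .
\end{equation}
The connected four-point function is not known in closed form. However, both it and the cutoff are invariant under a simultaneous rotation of $x$ and $x'$. We may therefore replace $w$ by its angular average, and the integral is zero.

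Equation~(\ref{dW}) preserves the form of the kernel. From $\varphi^2=\varphi+\frac12V\partial_V\varphi$ we have
\begin{equation}
W^2=g^2\big[(1-2\varphi_0)\varphi+\tfrac12V\partial_V\varphi\big]+{\rm const}.
\end{equation}
Comparing with $dW=\varphi\,dg+g\,\partial_V\varphi\,dV+{\rm const}$ at fixed $c$ gives
\begin{equation}
\frac{d\ln g}{d\ell}=-(1-2\varphi_0)G,\qquad\frac{d\ln v}{d\ell}=-\frac G2 .
\label{gv}
\end{equation}

\subsection{Renormalization of the density-wave velocity}

It remains to let the two ends of a single bond meet. An operator of dimension $\Delta'$ in Eq.~(\ref{ope}) then acquires a coefficient proportional to $\int d|x|\,|x|^{\Delta'-2\Delta-1}$. This is logarithmic only for $\Delta'\simeq D$, which singles out the stress tensor. The same mechanism shifts the dynamical exponent in disordered quantum critical systems \cite{NA}.

Because $w$ is axially symmetric and $T_{\mu\nu}$ is traceless, $\hat x^\mu\hat x^\nu T_{\mu\nu}$ may be replaced by $P(\hat x)T_{\tau\tau}$. Differentiating the Green function of the Laplacian twice gives, for $x\ne0$,
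\begin{equation}
\int_pe^{ipx}P(\hat p)=-\frac{D}{S_D}\frac{P(\hat x)}{|x|^D}.
\end{equation}
The Fourier transform does not mix different harmonics, and hence
\begin{equation}
\int d\Omega\,|x|^Dw(x)P(\hat x)=-Dg\varphi_2 .
\end{equation}
Together with Eq.~(\ref{ope}), the shell contributes
\begin{equation}
dS=\frac{D\Delta}{2\C}\,G\varphi_2\,d\ell\int d^Dx\,T_{\tau\tau}.
\end{equation}
A term $\lambda\int T_{\tau\tau}$ multiplies the Hamiltonian, and thus $c$, by $1-\lambda$. Setting $\Delta=D/2$ to this order,
\begin{equation}
\frac{d\ln c}{d\ell}=-\frac G2R(V),\qquad R(V)=\frac{D^2}{2\C}\,\varphi_2(V).
\label{cflow}
\end{equation}
We restore $c=1$ by a volume-preserving rescaling of space and time. This leaves $g$ and the normalization of $\E$ unchanged, and only replaces $V$ by the new ratio $v/c$.

\subsection{Flow equations}

Combining Eqs.~(\ref{gv}) and (\ref{cflow}), we find
\begin{align}
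\frac{dG}{d\ell}&=yG-[1-2\varphi_0(V)]\,G^2+O(G^3,yG^2),\label{Gflow}\\
\frac{d\ln V}{d\ell}&=-\frac G2\,[1-R(V)]+O(G^2,yG).\label{Vflow}
\end{align}
Appendix~\ref{app:check} verifies that these agree with the diagrammatic results in $d=1$ and $d=3-\varepsilon$, for all $V$.

Both velocities decrease, and $R$ is the ratio of their rates. From now on we take $D=3$. Appendix~\ref{app:ang} shows that $0<\varphi_2\le1/\sqrt{48}$, so that
\begin{equation}
0<R(V)\le\frac{3\sqrt3}{8\,\C}\simeq\frac{0.650}{\C}.
\label{Rbound}
\end{equation}
A fixed point with $G>0$ and $0<V<\infty$ needs $R=1$. It therefore cannot exist if $\C>3\sqrt3/8$.

This criterion is nearly sharp. At $V=1/\sqrt2$ one has $\varphi_2=\pi-3$ and $\varphi_0=2-\pi/2<1/2$. If $\C<\frac92(\pi-3)\simeq0.637$, then $R$ falls through $1$ at some $V_*>1/\sqrt2$. For $y>0$ this gives a stable non-Bose liquid, with $G_*=y/[1-2\varphi_0(V_*)]$ and $z=1+G_*/2$. The Ising and XY central charges both lie well above this range.

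\section{Limit of slow sound}
\label{sec:slow}

Before integrating the flow, we solve the theory at small $V$, where it will end. No expansion in $y$ is made in this section.

\subsection{Static limit}

We put Eq.~(\ref{ham}) on a periodic $L\times L$ lattice, with $L$ even and unit spacing. We measure $n$ from its critical value and define $r=-\sigma n/\chi$. Then
\begin{equation}
H=H_I[r]+\sum_{\bf x}\Big(\frac{r_{\bf x}^2}{2g}-hr_{\bf x}\Big)+\frac\rho2\sum_{\langle{\bf xx}'\rangle}(\theta_{\bf x}-\theta_{{\bf x}'})^2,
\label{lattice}
\end{equation}
where $h$ is linear in $\mu$. The operator $H_I[r]$ is the lattice $\Phi^4$ Hamiltonian, including the on-site term $g\E^2/2$, displaced from criticality by $\sum r_{\bf x}\E_{\bf x}$.

For $\rho=0$ every $r_{\bf x}$ is conserved, and we must minimize over all static profiles. Since $H_I$ has nearest-neighbor ferromagnetic couplings, it is reflection positive in planes between sites. The chessboard estimate \cite{FILS} then states that ${\rm Tr}\,e^{-\beta H_I[r]}$ is at most the geometric mean of the partition functions of the $L^2$ uniform systems with $r\equiv r_{\bf x}$. For $\beta\to\infty$ this becomes
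\begin{equation}
E_I[r]\ge\sum_{\bf x}e(r_{\bf x}),
\label{chess}
\end{equation}
where $E_I$ is the ground-state energy of $H_I$ and $e(r)$ its value per site for uniform $r$. No modulated profile can do better than a uniform one. The energy per site is exactly
\begin{equation}
\Omega_0(h)=\min_r\,[F(r)-hr],\qquad F=\frac{r^2}{2g}+e(r).
\end{equation}

In the scaling regime, $-e''$ is the integral of the connected energy correlator over $|x|>a$. It consists of a singular part proportional to $|r|^{-\alpha}$ and the constant $-S_3a^y/y$. Up to linear terms,
\begin{equation}
F=\frac{r^2}{2\tilde g}-A_\pm|r|^{2-\alpha},\qquad
\frac1{\tilde g}=S_3a^y\Big(\frac1G+\frac1y\Big).
\label{F}
\end{equation}
The amplitudes $A_\pm$ have the sign of $\alpha$, and $+$ refers to the superfluid side $r>0$. For $\alpha>0$, $F''\to-\infty$ as $r\to0$. The critical point is then never a minimum, and $r$ jumps as $h$ is varied. For $\alpha<0$ the same happens if $1/\tilde g<0$, that is, if $G>|y|$.

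This is the mechanism of Larkin and Pikin \cite{LP}, which was invoked at mean-field level for $d=1$ in Ref.~\cite{Alberton}. Equation~(\ref{chess}) makes it exact at $V=0$.

\subsection{Coexisting phases}

Take $\alpha>0$, and let the common tangent touch $F$ at $r=r_+$ and $r=-r_-$. With $Y_\pm=(2-\alpha)\tilde gA_\pm r_\pm^{-\alpha}$, equality of the slopes and of the intercepts reads
\begin{gather}
\tilde gh=r_+(1-Y_+)=-r_-(1-Y_-),\\
r_+^2\Big[\frac{1-\alpha}{2-\alpha}Y_+-\frac12\Big]=r_-^2\Big[\frac{1-\alpha}{2-\alpha}Y_--\frac12\Big].
\end{gather}
Eliminating $Y_\pm$ gives $\tilde gh=b(r_--r_+)$, with $b=\alpha/[2(1-\alpha)]$. In terms of $X=r_-/r_+$ we then have $Y_+=1-b(X-1)$ and $Y_-=1+b(1-1/X)$. The ratio $Y_+/Y_-$ fixes $X$:
\begin{equation}
\frac{1-b(X-1)}{1+b(1-1/X)}\,X^{-\alpha}=\frac{A_+}{A_-}.
\label{Xeq}
\end{equation}
On the interval where $Y_\pm>0$, the left side decreases monotonically from infinity to zero, so the root is unique. The curvatures at the two points are
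\begin{equation}
\tilde gF''=1-(1-\alpha)Y_\pm=\frac\alpha2\,(1+X^{\pm1})>0 .
\label{curv}
\end{equation}

The compressibility is $\kappa=(\chi/\sigma)^2/F''$, and the squared sound velocity is $\rho/\kappa$. Inserting $\alpha=0.11009$ and $A_+/A_-=0.536(2)$ \cite{Hasenbusch} in Eq.~(\ref{Xeq}), we obtain
\begin{equation}
\frac{\kappa_{\rm XSS}}{\kappa_{\rm SF}}=\Big(\frac{v_{\rm SF}}{v_{\rm XSS}}\Big)^2=X=6.06(4).
\label{ratio}
\end{equation}
The energy of the gapped density-wave mode is larger in the supersolid by a factor $(f_+/f_-)X^\nu\simeq5.9$. Here $f_+/f_-\simeq1.90$ is the Ising ratio of exponential correlation length amplitudes \cite{Campostrini}. These numbers apply for $V\to0$ and $\xi\gg a$. Universal ratios of this kind are familiar from other weakly first-order transitions \cite{Arnold}.

\subsection{Small but finite velocity}

The last term of Eq.~(\ref{lattice}) is positive, so the true energy per site $\Omega$ is at least $\Omega_0$. For an upper bound, take the ground state of $H_I$ at the optimal $r$, times a Gaussian of variance $s$ in each $n_{\bf x}$. This costs $s/2\chi+\rho/2s$ per site, with minimum $\sqrt{\rho/\chi}$. Thus
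\begin{equation}
\Omega_0(h)\le\Omega(h)\le\Omega_0(h)+v .
\end{equation}
The limit $v\to0$ is therefore uniform in $h$.

To see that the kink in $\Omega$ is not rounded, integrate out $\theta$. This produces the term $\int_p\omega^2|r_p|^2/(2gv^2q^2)$. Next integrate out $\Phi$, which is gapped near both minima, and rescale $\tau=\tau'/v$. The action becomes
\begin{align}
S=\frac1v\int d\tau'\Big\{&\int_{\bf q}\frac{|\partial_{\tau'}r_{\bf q}|^2}{2gq^2}+\sum_{\bf x}\Big(\frac{r_{\bf x}^2}{2g}-hr_{\bf x}\Big)\nonumber\\
&+E_I[r]+O(v^2)\Big\}.
\end{align}
The velocity plays the role of $\hbar$, and the two phases are saddle points. Small oscillations about them have frequencies
\begin{equation}
\omega_\pm^2=v^2q^2\,[1-g\Pi_\pm({\bf q})],
\end{equation}
where $\Pi_\pm$ is the static energy correlator. Expanding Eq.~(\ref{chess}) to second order gives $\Pi_\pm({\bf q})\le\Pi_\pm(0)$. Hence $\omega_\pm^2\ge v^2q^2gF''>0$, and both phases are stable at all wavevectors.

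The loop expansion about either saddle is free of infrared divergences, since the propagator of $r$ is bounded and the vertices are correlators of a gapped system. It changes the two branches of $\Omega(h)$ by smooth amounts of order $v$. Apart from a shift of the critical point and regular terms, the change is of order $v\xi^{-3}$, while the barrier is of order $c\,\xi^{-3}$. The branches cross with different slopes at $V=0$, so they still cross for $V\ll1$. The transition remains first order, and Eq.~(\ref{ratio}) acquires corrections of order $V$.

\section{Superfluid--checkerboard supersolid transition}
\label{sec:X}

\subsection{Flow diagram and fixed points}

For the Ising central charge $R<0.69$, so $V$ decreases strictly along every trajectory with $G>0$. We may then use it as the flow parameter. Equations~(\ref{Gflow}) and (\ref{Vflow}) reduce to a linear equation,
\begin{equation}
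\frac{dG}{d\ln V}=\frac{2(1-2\varphi_0)G-2y}{1-R}.
\end{equation}
With initial values $G_0$ and $V_0$, its solution is
\begin{equation}
G(V)=I(V)\Big[\frac{G_0}{I(V_0)}+2y\int_V^{V_0}\frac{dV'}{V'(1-R)I}\Big],
\label{sol}
\end{equation}
where
\begin{equation}
I(V)=\exp\int_1^V\frac{2(1-2\varphi_0)}{1-R}\,\frac{dV'}{V'}.
\end{equation}
The limiting forms in Appendix~\ref{app:ang} give $I\propto V^{-2}$ at small $V$ and $I\propto V^2$ at large $V$. Thus $I$ lies between constant multiples of $V^2+V^{-2}$.

For $y>0$ the bracket in Eq.~(\ref{sol}) is positive and has a finite limit as $V\to0$. Every trajectory therefore reaches $V=0$, with $G\propto V^{-2}$, at the finite scale
\begin{equation}
\ell_*=\int_0^{V_0}\frac{2\,dV}{V(1-R)\,G(V)}.
\end{equation}
The only fixed points are the Ising line $G=0$ and the point $G=y$, $V=\infty$. Both are unstable.

We do not need to follow the flow to strong coupling. Let $\lambda=\max(G_0,y)\ll1$. Equation~(\ref{sol}) implies
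\begin{equation}
G(V)\le{\rm const}\times\lambda\,\max(1,V^{-2}),
\end{equation}
with a constant independent of $V_0$. We stop the flow at $V_1=\min(V_0,\lambda^{1/4})$. Up to this point $G=O(\lambda^{1/2})$, so perturbation theory has been valid throughout. At the same time $V_1\ll1$, and the renormalized interaction is
\begin{equation}
W\simeq-\frac{gV_1^2q^2}{\omega^2+V_1^2q^2}.
\end{equation}
This is just what results from integrating out $r$ and $\theta$ in Eq.~(\ref{lattice}). Section~\ref{sec:slow} now applies, and the transition is first order for every $V_0$. At fixed particle number the system phase separates.

\subsection{Fast sound and the non-Bose liquid}

The regime $V\gg1$, in which FB found their fixed point, can also be treated for arbitrary $y$. The kernel $\varphi$ is then appreciable only in a cone $q\lesssim|\omega|/V$, and its angular average is of order $V^{-2}\ln V$. Any diagram with a phase line inside a loop is suppressed by this phase space. The density wave therefore keeps its Ising exponents.

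The phase propagator is a geometric series in the exact energy correlator. At criticality its inverse is
\begin{equation}
\rho q^2+\omega^2\big[\tilde\chi+\sigma^2B\,(\omega^2+q^2)^{-y/2}\big],
\label{prop}
\end{equation}
where $B=\pi^{3/2}2^y\Gamma(y/2)/\Gamma(\Delta)>0$ and $\tilde\chi$ includes the regular part. The bracket diverges at low energy. The effective sound velocity thus decreases as $|p|^{y/2}$, while $c$ stays fixed. A large value of $V$ cannot persist for any $y>0$, and in particular there is no stable fixed point at $V=\infty$. Appendix~\ref{app:FB} locates the term responsible for the opposite conclusion in Ref.~\cite{FB}.

Anomalous sound does appear over an intermediate range of scales. Suppose that the singular term in Eq.~(\ref{prop}) dominates $\tilde\chi$, but that still $|\omega|\gg q$. After continuation to real frequency, the pole satisfies $(-i\omega)^{2-y}\propto-q^2$. Hence
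\begin{equation}
\omega\propto q^{z_\theta}e^{-i\pi(z_\theta-1)/2},\qquad z_\theta=\frac{2}{2-y}=1.096 .
\end{equation}
The mode lies inside the critical continuum, and has the universal damping $|{\rm Im}\,\omega|/{\rm Re}\,\omega=0.152$. For small $y$ this regime is the unstable fixed point $G=y$, $V=\infty$. It spans a factor of order $V_0^{2/y}$ in length, which is very large even for moderate $V_0$.

\subsection{Strength of the transition}

For $V\ll1$, Eq.~(\ref{Gflow}) becomes $dG/d\ell=yG+G^2$, and the correlation length at the transition is set by
\begin{equation}
\xi\sim ae^{\ell_*}=a\,(1+y/G_0)^{1/y}.
\end{equation}
The same scale follows from $Y_\pm\simeq1$ in Eq.~(\ref{F}). Already for $G_0=0.1$ one has $e^{\ell_*}\approx300$.

Near a particle-hole symmetric point, $G_0\propto\delta^2$ is the only relevant scaling field besides $t$. At fixed $V_0$, the correlation length and the jumps of the order parameter and the density therefore scale as
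\begin{equation}
\xi\propto|\delta|^{-2\nu/\alpha},\quad\Delta\Phi\propto|\delta|^{2\beta/\alpha},\quad\Delta n\propto|\delta|^{2/\alpha-1}.
\end{equation}
The last relation uses $\Delta n\propto\Delta r/\sigma$ with $\Delta r\sim\xi^{-1/\nu}$. The three exponents are $-11.4$, $5.9$ and $17.2$. A finite system will thus look Ising-like over much of the phase boundary, and visibly first order only where the coupling is strong. This is consistent with Ref.~\cite{Ohgoe}.

\section{Superfluid--collinear supersolid transition}
\label{sec:C}

At the XY point $y=-0.0227$, so the expansion should be accurate. Here $R<0.35$, and $V$ again decreases monotonically. Equation~(\ref{sol}) still holds, but its two terms now have opposite signs. They cancel as $V\to0$ if $G_0$ equals
\begin{equation}
G_c(V_0)=2|y|\,I(V_0)\int_0^{V_0}\frac{dV}{V(1-R)I}.
\end{equation}
The threshold tends to $|y|$ as $V_0\to0$, in agreement with Eq.~(\ref{F}). It grows as $|y|V_0^2$ at large $V_0$.

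For $G_0<G_c$, $G$ vanishes at a nonzero value of $V$. The transition is XY-like and the sound velocity is reduced by a finite factor, as FB predicted. For $G_0>G_c$, the flow enters the region $V\ll1$, $|y|<G\ll1$, where Sec.~\ref{sec:slow} gives a first-order transition.

On the separatrix the flow ends at $V=0$, $G=|y|$. There $1/\tilde g=0$, so Eq.~(\ref{F}) gives $|h|\propto|r|^{1-\alpha}$. This is a tricritical point with the Fisher-renormalized exponent $\nu/(1-\alpha)$ \cite{Fisher}. It is the two-dimensional counterpart of the repulsive fixed point found for $N>4$ in Ref.~\cite{Sarkar}. Unless the sound is fast, a continuous SF--CSS transition thus requires very weak coupling. For couplings not far above $G_c$, however, $\xi$ is so large that the discontinuity will be unobservable.

\section{Summary and conclusions}
\label{sec:sum}

We have analyzed the supersolid transition in two dimensions by perturbing the exact Ising and XY critical points. The existence of a non-Bose liquid depends on whether the density-wave velocity can decrease as fast as the sound velocity, and to leading order this is decided by the central charge. The Ising chain is exactly marginal in this respect, with $R=1$ at $V=1$. In two dimensions $R$ stays below $0.69$. The flow is always toward slow sound, where the SF--XSS transition is first order and the coexisting phases can be constructed. The SF--CSS transition meets the same fate above a small threshold.

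The step that relies on the smallness of $y$ is the passage through $V\sim1$. At the physical Ising value, a weak bare coupling stays below $3y\simeq0.52$ for $V\ge1$, because $\varphi_0\le1/3$ there. Higher orders would have to raise $R$ by at least 45\% to stop the flow. We have not computed them, and cannot exclude this rigorously. The coupling also becomes of order one before $V$ is very small if $V_0\gtrsim1$. Equation~(\ref{ratio}) should therefore be expected to hold quantitatively only for systems with slow bare sound.

The next order involves integrated four- and five-point functions of the Ising theory, and would be the natural way to tighten the analysis. A numerical test should be easiest in a model with small $V$, where the compressibility ratio is predicted without adjustable parameters.

\appendix

\section{Angular averages}
\label{app:ang}

Let $m=\cos\vartheta$. Averaging the identity $\varphi\,[(1-V^2)m^2+V^2]=m^2$ and using $\overline{m^2}=1/D$ gives
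\begin{equation}
\varphi_2=\frac{1-[1+(D-1)V^2]\varphi_0}{(D-1)(1-V^2)}.
\end{equation}
Elementary integration then yields
\begin{align}
D=2:&\quad\varphi_0=\frac1{1+V},\quad\varphi_2=\frac V{(1+V)^2},\\
D=4:&\quad\varphi_0=\frac1{(1+V)^2},\quad\varphi_2=\frac{2V}{3(1+V)^3},\\
D=3:&\quad\varphi_0=\frac1{1-V^2}\Big[1-\frac{V\arccos V}{\sqrt{1-V^2}}\Big].
\end{align}
The last formula is continued analytically to $V>1$. In $D=3$, $\varphi_0\simeq1-\pi V/2$ and $\varphi_2\simeq\pi V/4$ at small $V$. Both are $O(V^{-2}\ln V)$ at large $V$. In any dimension $\varphi_0$ decreases with $V$, and $\varphi_0(1)=1/D$.

To bound $\varphi_2$ in $D=3$, integrate by parts:
\begin{equation}
\varphi_2=\int_0^1dm\,\varphi\,\frac{3m^2-1}{2}=\int_0^1dm\,\frac{m-m^3}{2}\,\frac{d\varphi}{dm}.
\end{equation}
With $s=\tan^2\vartheta$ we have $\varphi=1/(1+V^2s)$, so that
\begin{equation}
\varphi_2=\int_0^\infty\frac{ds}{s}\;\frac{s}{2(1+s)^{3/2}}\;\frac{V^2s}{(1+V^2s)^2}>0 .
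\end{equation}
The measure $ds/s$ is scale invariant. The Cauchy--Schwarz inequality therefore gives a bound independent of $V$,
\begin{equation}
\varphi_2^2\le\int_0^\infty\!\frac{s\,ds}{4(1+s)^3}\int_0^\infty\!\frac{s\,ds}{(1+s)^4}=\frac18\cdot\frac16 .
\end{equation}

\section{Comparison with $d=1$ and $d=3-\varepsilon$}
\label{app:check}

For the Ising chain, $D=2$, $y=0$ and $\C=1/2$. The flow equations become
\begin{equation}
\frac{dG}{d\ell}=-\frac{V-1}{V+1}G^2,\qquad
\frac{d\ln V}{d\ell}=-\frac G2\Big(\frac{V-1}{V+1}\Big)^2 .
\end{equation}
These are Eqs.~(8) and (9) of Ref.~\cite{Sitte}, with $G=\lambda^2K/(2\pi^2uv)$ and $V=v/u$ in the notation used there.

Near $D=4$ the $N$-component model has $\C=N$ and $y=(4-N)\varepsilon/(N+8)$. Hence $R=16V/[3N(1+V)^3]$. With $G=N\tilde\lambda^2/2\pi^2$, Eq.~(\ref{Vflow}) is Eq.~(28) of Ref.~\cite{Sarkar}. Their Eqs.~(29) and (30), for the quartic coupling $\tilde u$ and the elastic coupling $\tilde\lambda$, can be written as
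\begin{align}
\frac{d\tilde u}{d\ell}&=\varepsilon\tilde u-\frac{N+8}{2\pi^2}\tilde u^2+\frac{6(1-\varphi_0)}{\pi^2}\tilde u\tilde\lambda^2+O(\tilde\lambda^4),\\
\frac{d\ln\tilde\lambda^2}{d\ell}&=\varepsilon-\frac{N+2}{\pi^2}\tilde u+\frac{N+4(1-\varphi_0)}{2\pi^2}\tilde\lambda^2 .
\end{align}
To first order in $\tilde\lambda^2$, the invariant surface through the Wilson--Fisher point is
\begin{equation}
\tilde u=\frac{2\pi^2\varepsilon}{N+8}+(1-\varphi_0)\tilde\lambda^2 .
\end{equation}
This follows from the first equation and $\varepsilon+y=12\varepsilon/(N+8)$. Substitution in the second gives $d\ln G/d\ell=y-(1-2\varphi_0)G$, which is Eq.~(\ref{Gflow}). The diagrammatic vertex corrections thus combine as the rotational argument of Sec.~\ref{sec:rg} requires.

\section{Origin of the $z=4/3$ fixed point}
\label{app:FB}

FB use the couplings $K=\sigma^2v^2c$ and $U=uc$. At $t=\omega=0$, the frequency integral in their phase-exchange self-energy leaves
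\begin{equation}
\Gamma({\bf q})=2K\int_{\bf p}\frac1{|{\bf p}+{\bf q}|+V|{\bf p}|}.
\label{Gamma}
\end{equation}
After angular averaging, the $q^2$ term of the integrand is $Q(V)q^2/|{\bf p}|^3$, where
\begin{equation}
Q(V)=\frac{(3-d)-(d-1)V}{2d(1+V)^3}.
\end{equation}
The anomalous dimension in Ref.~\cite{FB} is $\zeta_\Phi=KV{\cal A}/(1+V)^3$, with
\begin{equation}
{\cal A}=\frac{8-2d+(9-3d)V+(3-d)V^2}{d}.
\end{equation}
Direct substitution shows that
\begin{equation}
\zeta_\Phi=-2K\,[Q(V)-Q(0)].
\end{equation}
The subtracted term $Q(0)=(3-d)/2d$ is the Taylor coefficient of $1/|{\bf p}+{\bf q}|$. The integral of that function does not depend on ${\bf q}$, as a shift of variable shows. Its Taylor coefficient is a total derivative, and so measures only a surface term. This vanishes at $d=3$, and the $\varepsilon$-expansion of FB is unaffected.

In $d=2$, however, the surface term is all that survives as $V\to\infty$, where it gives $\zeta_\Phi=K/2$. The diagram itself obeys
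\begin{equation}
0\le\Gamma({\bf q})\le\frac{2K}{V}\int_{|{\bf p}|<\Lambda}\frac1{|{\bf p}|},
\end{equation}
and vanishes in this limit for every ${\bf q}$. Setting $\zeta_\Phi=0$ accordingly, the FB equations at large $V$ become
\begin{gather}
\frac{d\ln K}{d\ell}=1-\frac U4-\frac K2,\qquad\frac{d\ln U}{d\ell}=1-\frac{3U}8,\nonumber\\
\frac{d\ln V}{d\ell}=-\frac K4 .
\end{gather}
The point $(K,U)=(4/3,16/3)$ has disappeared. In its place is $(2/3,8/3)$, which has Ising exponents and is unstable to finite $V$. With $G=K/2$ and the one-loop value $y=1/3$, this is the point $G=y$, $V=\infty$ of Sec.~\ref{sec:X}.

\end{document}
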